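\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\mathrm{red}}
\numberwithin{equation}{section}

\begin{document}

\title[Complete symmetric polynomials and Vandermonde varieties]
{Regular sequences of complete symmetric polynomials and Vandermonde varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

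\begin{abstract}
Let $h_a$ be the complete symmetric polynomial of degree $a$ in $\C[x_1,\ldots,x_n]$.
We prove that any $r$ of these polynomials, of distinct positive degrees, form a regular sequence
if $n\geq2r-1$. The quotient is reduced if $n\geq2r$, a normal domain if $n\geq2r+1$, and factorial
if $n\geq2r+3$. All four bounds are sharp.
More generally, we study the Vandermonde varieties of Fr\"oberg and Shapiro, which describe the linear
recurrences of order $n$ having a solution with $n+r-1$ prescribed zeros.
We reduce their problem of deciding when the codimension is $r$ to recurrences of order $2r-2$,
and we solve it by congruence conditions for $r=3$ and $n\geq60$.
We also answer in the negative their question on recurrences with multiple roots, and we disprove
their conjecture on radical ideals.
The proofs rest on the Jacobian criterion and on a dimension bound for families of sparse polynomials
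with multiple roots.
\end{abstract}

\maketitle

\section*{Introduction}

Put $S=\C[x_1,\ldots,x_n]$. The complete symmetric polynomial $h_a\in S$ is the sum of all monomials of
degree $a$. For a set $A$ of $r$ positive integers, let $(h_A)$ be the ideal generated by the $h_a$ with $a\in A$.
When do these polynomials form a regular sequence, and when is $(h_A)$ prime?

The first question was raised, for $r=n$, by Conca, Krattenthaler and Watanabe \cite{CKW}.
They showed that consecutive degrees always give a regular sequence \cite[Proposition~2.9]{CKW}, and they
proposed an answer for $r=n=3$ \cite[Conjecture~2.17]{CKW}.
Kumar and Martino \cite{KM} treated several families in three and four variables in which all degrees but one
are fixed. Conca, Singh and Soundararajan \cite[Theorem~2.3]{CSS} found how many variables are needed for $r$
arbitrary \emph{power sums} to define a complete intersection, a reduced ring, a normal domain, or a factorial ring.
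They mention the same questions for complete symmetric polynomials and leave them open \cite[\S2]{CSS}.
Their proof uses that the entries of the Jacobian matrix of power sums are monomials, which is not so for the $h_a$.

The ideals $(h_A)$ belong to a larger family, introduced by Fr\"oberg and Shapiro \cite{FS} in connection with the
Skolem--Mahler--Lech theorem. Let $I$ be a set of $m\geq n$ nonnegative integers, and put
\[
r=m-n+1.
\]
Divide the maximal minors of the matrix $(x_j^N)_{N\in I,\,1\leq j\leq n}$ by the Vandermonde determinant.
The quotients are Schur polynomials. They generate an ideal $J_{n,I}\subseteq S$, whose zero set
$X_{n,I}\subseteq\C^n$ is called a \emph{Vandermonde variety}.
A point $x$ lies in $X_{n,I}$ exactly when the linear recurrence with characteristic roots $x_1,\ldots,x_n$ has a
nonzero solution that vanishes on $I$.
Every irreducible component of $X_{n,I}$ has codimension at most $r$.
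We call the pair $(n,I)$ \emph{regular} if every component has codimension $r$.
For a proper ideal $J_{n,I}$ this is called $\mathcal A$-regularity in \cite{FS}, where a free resolution, the
Hilbert series and the degree are computed under this assumption.

Fr\"oberg and Shapiro ask which pairs with $0\in I$ and $\gcd I=1$ are regular \cite[Problem~2]{FS}.
They settle the case $r=2$ with the help of irreducibility results for Schur polynomials \cite{DZ}.
For $r\geq3$ they show that $1\in I$ is necessary, and they observe that the case $n=r=3$ is the subject of
\cite[Conjecture~2.17]{CKW}.

\subsection*{Main results}
Our first theorem holds for all sets of degrees.

\begin{mainthm}\label{thm:A}
Let $A$ be a set of $r\geq1$ positive integers. The ideal $(h_A)$ of $S$ has height at least
$\min\{r,\lceil n/2\rceil\}$. Moreover:
\begin{enumerate}[\rm(a)]
\item if $n\geq2r-1$, the $h_a$ with $a\in A$ form a regular sequence;
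\item if $n\geq2r$, the ring $S/(h_A)$ is reduced;
\item if $n\geq2r+1$, it is a normal domain;
\item if $n\geq2r+3$, it is a unique factorization domain.
\end{enumerate}
None of these four bounds can be lowered.
\end{mainthm}

This is Theorem~\ref{thm:h} together with Remark~\ref{rem:sharp}.
The bounds are the same as those for power sums in \cite{CSS}.
For $r\leq2$, part~(a) also follows from the irreducibility of $h_a$ in three variables \cite{DZ}.
For $r\geq3$ we know of no earlier bound that is independent of the degrees.

The second theorem says that a failure of regularity always comes from a bounded number of variables.

\begin{mainthm}\label{thm:B}
Let $|I|=n+r-1$ with $r\geq1$.
\begin{enumerate}[\rm(a)]
\item Let $Z$ be a component of $X_{n,I}$ of codimension $c<r$, with $2c\leq n$. After a permutation of the
coordinates, $Z=Z'\times\C^{n-2c}$ for a component $Z'$ of $X_{2c,I}$.
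\item Let $r\geq2$ and $n\geq2r-2$. Then $(n,I)$ is regular if and only if $\dim X_{2r-2,I}\leq r-2$.
\item Suppose that $J_{n,I}\ne S$ and that $I$ contains $0,1,\ldots,\ell-1$.
If $\ell\geq2r-2$, then $(n,I)$ is regular and $S/J_{n,I}$ is Cohen--Macaulay.
This ring is reduced if $\ell\geq2r-1$, and it is a normal domain if $\ell\geq2r$.
\end{enumerate}
\end{mainthm}

Parts~(a) and~(b) are Corollary~\ref{cor:cylinder}, and part~(c) is contained in Theorem~\ref{thm:runs}.
With part~(b) we solve the first open case $r=3$ of \cite[Problem~2]{FS} for all $n\geq60$.

\begin{mainthm}\label{thm:C}
Let $n\geq60$, $|I|=n+2$ and $0\in I$. The pair $(n,I)$ is regular if and only if the following conditions hold:
\begin{enumerate}[\rm(i)]
\item $1\in I$;
\item for no $d\geq2$ do $n+1$ elements of $I$ lie in one residue class modulo $d$;
\item for every $d\geq3$, some $N\in I$ satisfies $N\not\equiv0,1\pmod d$.
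\end{enumerate}
\end{mainthm}

This is Theorem~\ref{thm:three}, which also gives a criterion for $n\geq5$.
The number $60$ comes from a bound of Beukers and Schlickewei \cite{BS} for the zeros of ternary recurrences.
We do not prove \cite[Conjecture~2.17]{CKW}, and for $r\geq4$ we do not turn Theorem~\ref{thm:B}(b) into
congruence conditions.

The last theorem settles two other questions from \cite{FS}.
Let $V_{n,I}$ be the set of monic polynomials of degree $n$ with nonzero constant term whose roots form a point of
$X_{n,I}$. Problem~1 of \cite{FS} asks whether the polynomials with simple roots are always dense in $V_{n,I}$ and,
if not, under which assumptions they are.
Next, divide each Schur polynomial that generates $J_{n,I}$ by the largest possible power of $x_1\cdots x_n$, and let
$\widehat J_{n,I}$ be the ideal generated by the quotients.
Conjecture~2 of \cite{FS} says that $\widehat J_{n,I}$ is radical whenever its zero set has dimension at least two.

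\begin{mainthm}\label{thm:D}
\begin{enumerate}[\rm(a)]
\item There is a set $I$ with $|I|=30$, $0\in I$ and $\gcd I=1$ such that one irreducible component of $V_{9,I}$
consists of polynomials with a double root.
\item For every $\delta\geq2$ there is a pair $(n,I)$ with $0,1\in I$ such that the scheme defined by
$\widehat J_{n,I}$ has a nonreduced component of dimension $\delta$.
\item If $I$ contains $2r-1$ consecutive integers, then the polynomials with simple roots are dense in $V_{n,I}$,
and $\widehat J_{n,I}$ becomes radical when $x_1\cdots x_n$ is inverted.
\end{enumerate}
\end{mainthm}

The three parts are Theorem~\ref{thm:double}, Proposition~\ref{prop:nonradical} and Proposition~\ref{prop:dense}.

To prove that an ideal is prime, we bound its singular locus and apply Serre's criterion.
This method was used for power sums in \cite{KM,Kumar,CSS}.
The main work is the bound. We show that a relation among the rows of the Jacobian matrix at $x$ gives a
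polynomial in one variable, with exponents in $I$, that has multiple roots among $x_1,\ldots,x_n$.
When $x$ moves, the derivatives of this polynomial still vanish at those roots.
There is little room for such polynomials, so $x$ can move in only a few directions.

\section{Preliminaries}\label{sec:prelim}

We describe $X_{n,I}$ by linear algebra, in a way that allows equal coordinates and zero coordinates.
Then we compute the differentials of its local equations. The empty set has dimension $-\infty$.

\subsection*{Notation and linear recurrences}

\begin{remark}[Notation]\label{rem:notation}
\begin{enumerate}[\rm(a)]
\item For $x\in\C^n$ put $E_x=\prod_{i=1}^n(t-x_i)\in\C[t]$, and let $E_x^{\red}$ be the product of the distinct
factors $t-x_i$. We write $e_j$ for the elementary symmetric polynomials.
\item Let $L_I\subseteq\C[t]$ be the span of the monomials $t^N$ with $N\in I$.
For a monic polynomial $G$, let $R_I(G)$ be the kernel of $L_I\to\C[t]/(G)$, and let $\rho_I(G)$ be the rank of this map.
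Let $\Lambda_I(G)$ be the space of linear forms on $\C[t]$ that vanish on $L_I+(G)$. Thus
\[
\dim R_I(G)=|I|-\rho_I(G),\qquad \dim\Lambda_I(G)=\deg G-\rho_I(G).
\]
The rule $u_N=\lambda(t^N)$ identifies $\Lambda_I(G)$ with the space of sequences that vanish on $I$ and satisfy the
recurrence with characteristic polynomial $G$.
\item We call $G$ \emph{minimal} for $I$ if $\Lambda_I(G)\ne0$ and $\Lambda_I(G')=0$ for every proper monic divisor
$G'$ of $G$. Every $E$ with $\Lambda_I(E)\ne0$ has a minimal divisor.
If $y$ is a root of a monic polynomial $E$, then $\Lambda_I(E/(t-y))$ has codimension at most one in $\Lambda_I(E)$.
Hence a minimal $G$ satisfies $\dim\Lambda_I(G)=1$ and $\rho_I(G)=\deg G-1$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:basic}
\begin{enumerate}[\rm(a)]
\item Consider the $m\times n$ matrix whose rows hold the coefficients of the remainders of the $t^N$, $N\in I$,
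modulo $E_x$. Its product with the Vandermonde matrix is $(x_j^N)$. So its maximal minors are the generators of
$J_{n,I}$, and
\[
X_{n,I}=\{x:\Lambda_I(E_x)\ne0\}=\{x:\dim R_I(E_x)\geq r\}.
\]
In particular,
\begin{equation}\label{eq:inclusion}
X_{j,I}\times\C^{n-j}\subseteq X_{n,I}\qquad(1\leq j\leq n).
\end{equation}
\item For a set $A$ of $r$ nonnegative integers put
\[
I_A=\{0,1,\ldots,n-2\}\cup\{a+n-1:a\in A\}.
\]
The first $n-1$ rows of the matrix in (a) are then unit vectors. So the minors containing these rows generate
$J_{n,I_A}$. They are the Schur polynomials $h_a$. Therefore $J_{n,I_A}=(h_A)$.
\item Suppose that $I\supseteq\{0,\ldots,\ell-1\}$, or that $I$ contains $\ell$ consecutive integers and $G(0)\ne0$.
The corresponding $\ell$ monomials span $\C[t]/(G)$ if $\deg G\leq\ell$, and are independent modulo $G$ otherwise.
So $\Lambda_I(G)\ne0$ implies $\deg G\geq\ell+1$ and $\rho_I(G)\geq\ell$.
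\end{enumerate}
\end{remark}

\subsection*{Determinantal ideals and the Jacobian criterion}

\begin{remark}[{\cite[Exercise~10.9, Theorems~18.15 and~18.18]{Eisenbud}}]\label{rem:serre}
Every component of $X_{n,I}$ has codimension at most $r$.
Let $U\subseteq\C^n$ be open, and suppose that all components meeting $U$ have codimension $r$.
Then the subscheme of $U$ defined by $J_{n,I}$ is Cohen--Macaulay.
It is reduced if its singular locus has dimension at most $n-r-1$, and normal if that dimension is at most $n-r-2$.
A normal quotient of $S$ by a proper homogeneous ideal has no idempotents other than $0$ and $1$, so it is a domain;
see the proofs of \cite[Theorem~4.3]{KM} and \cite[Proposition~2.3]{Kumar}.
\end{remark}

In the next lemma, monic polynomials of degree $n$ are parametrized by $\C^n$, either through their roots or through
their coefficients. In both cases the matrix of Remark~\ref{rem:basic}(a) has polynomial entries.

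\begin{lemma}\label{lem:jacobian}
Fix a point of the parameter space whose polynomial $E$ satisfies $\Lambda_I(E)=\C\lambda$ with $\lambda\ne0$.
Then $\dim R_I(E)=r$. In the local ring $\mathcal O$ at this point, the ideal of maximal minors is generated by
functions $g_P$ that depend linearly on $P\in R_I(E)$, and
\[
\partial_\xi g_P=-\lambda\bigl((P/E)\,\partial_\xi E\bigr)
\]
for every tangent vector $\xi$ at the point. When the parameters are the roots, this reads
$\partial g_P/\partial x_i=\lambda\bigl(P/(t-x_i)\bigr)$.
\end{lemma}

\begin{proof}
We have $\rho_I(E)=n-1$, so $\dim R_I(E)=r$.
Write $L_I=L'\oplus R_I(E)$, and choose $f\in\C[t]$ with $\lambda(f)=1$.
Let $\mathcal E\in\mathcal O[t]$ be the variable polynomial.
By Nakayama's lemma, a basis of $L'$ together with $f$ is a basis of $\mathcal O[t]/(\mathcal E)$.
So each $P\in R_I(E)$ can be written uniquely as
\[
P=\mathcal Ew+B+g_Pf,\qquad w\in\mathcal O[t],\quad B\in L'\otimes\mathcal O,\quad g_P\in\mathcal O.
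\]
In these bases the matrix has $n-1$ rows that are unit vectors, and its maximal minors generate the ideal of the $g_P$.
At the given point, $w$ specializes to $P/E$. Differentiate the displayed equation along $\xi$ and apply $\lambda$.
Since $\lambda$ vanishes on $(E)$ and on $L'$, we obtain the formula.
\end{proof}

\section{Components of small codimension}\label{sec:small}

We prove three lemmas and deduce a bound for the degrees of the minimal divisors of $E_x$.
The first lemma uses the classical observation, familiar from Terracini's lemma, that the derivative of a moving
divisor passes through its multiple points. The second one is parallel to the description of tangent spaces to
varieties of special divisors \cite[Chapter~IV]{ACGH}.

\subsection*{Sparse polynomials with multiple roots}

For an integer $\rho\geq0$, let $\Sigma_I(\rho)$ be the Zariski closure of the set of points $x\in\C^n$ with the
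following property: there are a monic divisor $G$ of $E_x$ with $\rho_I(G)\geq\rho$ and a nonzero $P\in L_I$ that is
divisible by $G\,E_x^{\red}$.

\begin{lemma}\label{lem:sigma}
We have $\dim\Sigma_I(\rho)\leq|I|-\rho-1$.
\end{lemma}

\begin{proof}
There are finitely many choices for the pattern of equalities among the coordinates of $x$, and for the
multiplicities $\nu_1,\ldots,\nu_s\geq0$ in $G$ of the distinct coordinates $y_1,\ldots,y_s$. Fix one choice.
Let $W$ be the locally closed set of pairs $(y,Q)$, where $y\in\C^s$ has distinct coordinates and $Q$ is a nonzero
polynomial of degree at most $\max I$, such that
\[
P=Q\prod_{i=1}^s(t-y_i)^{\nu_i+1}\in L_I
\qquad\text{and}\qquad
\rho_I(G_y)\geq\rho,\quad\text{where }G_y=\prod_{i=1}^s(t-y_i)^{\nu_i}.
\]
The map $W\to L_I$, $(y,Q)\mapsto P$, has finite fibers, because every $y_i$ is a root of $P$.
The characteristic is zero, so at a general point of each component of $W$ the differential of this map is injective.
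By the product rule, every polynomial in the image of the differential is divisible by $G_y$.
So the image lies in $R_I(G_y)$, and $\dim W\leq|I|-\rho$.
Finally, the nonempty fibers of $(y,Q)\mapsto y$ have positive dimension, since $Q$ can be multiplied by a scalar.
\end{proof}

\begin{lemma}\label{lem:multiple}
Let $G$ be a divisor of $E=E_x$ that is minimal for $I$, and let $\Lambda_I(G)=\C\lambda$.
Let $P$ be a multiple of $E$ with $\lambda\bigl(P/(t-y)\bigr)=0$ for every root $y$ of $E$.
Then $G\,E_x^{\red}$ divides $P$.
\end{lemma}

\begin{proof}
Write $P=Ew$ and fix a root $y$ of $E$. We must show that $y$ has larger multiplicity in $P$ than in $G$.
This is clear if $G$ divides $E_1=E/(t-y)$. Suppose that it does not.
If $\lambda(E_1)=0$, then $\lambda$ vanishes on the ideal $(E_1)=\C E_1+(E)$, and hence on the ideal generated by
$\gcd(G,E_1)$. This contradicts the minimality of $G$. So $\lambda(E_1)\ne0$.
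Now $P/(t-y)\equiv w(y)E_1\pmod E$, and the hypothesis gives $w(y)=0$.
\end{proof}

Let $Z\subseteq X_{n,I}$ be an irreducible closed set. Let $y_1,\ldots,y_s$ be the distinct functions among the
restrictions of $x_1,\ldots,x_n$ to $Z$, and let $\mu_i\geq1$ be the number of times that $y_i$ occurs.
The $y_i$ embed $Z$ in $\C^s$. Put
\[
c(Z)=n-\dim Z,\qquad c'(Z)=s-\dim Z.
\]
Then $c'(Z)\leq c(Z)$, with equality exactly when a general point of $Z$ has distinct coordinates.
At a smooth point $x\in Z$, let $T_x^\perp\subseteq\C^s$ be the annihilator of the tangent space of $Z$.
It has dimension $c'(Z)$.

\begin{lemma}\label{lem:conormal}
Let $x$ be a general point of $Z$. For all $\lambda\in\Lambda_I(E_x)$ and $P\in R_I(E_x)$, the vector
\[
v(\lambda,P)=\Bigl(\mu_i\,\lambda\bigl(P/(t-y_i)\bigr)\Bigr)_{1\leq i\leq s}
\]
belongs to $T_x^\perp$.
\end{lemma}

\begin{proof}
Take $x$ in the smooth open subset of $Z$ where the $y_i$ are distinct and $\rho_I(E_x)$ is maximal.
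There the spaces $R_I(E_x)$ form a vector bundle.
So, along any holomorphic arc in $Z$ through $x$, we can extend $P$ to a holomorphic family $Ew$ of elements of $L_I$.
Its derivative $\dot Ew+E\dot w$ lies in $L_I$. Applying $\lambda$ at the point $x$ gives
\[
0=\lambda(\dot Ew)=-\sum_{i=1}^s\mu_i\,\dot y_i\,\lambda\bigl(P/(t-y_i)\bigr).\qedhere
\]
\end{proof}

\subsection*{Reduction to few variables}

\begin{theorem}\label{thm:degree}
Let $Z\subseteq X_{n,I}$ be an irreducible closed set with $c'(Z)<r$.
For a general point $x\in Z$, every divisor $G$ of $E_x$ that is minimal for $I$ satisfies
\[
\deg G\leq c(Z)+c'(Z).
\]
\end{theorem}

\begin{proof}
Write $c=c(Z)$ and $c'=c'(Z)$. We have $n\leq n+c'\leq|I|$.
For every subset $I'\subseteq I$ with $n+c'$ elements, $Z$ lies in $X_{n,I'}$, and Lemma~\ref{lem:sigma} gives
\[
\dim\Sigma_{I'}(c+c')\leq n-c-1<\dim Z.
\]
So a general $x\in Z$ lies in none of these finitely many sets, and Lemma~\ref{lem:conormal} holds at $x$ for each $I'$.

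Suppose that $E_x$ has a minimal divisor $G$ with $\deg G>c+c'$, and let $\Lambda_I(G)=\C\lambda$.
Since $\rho_I(G)=\deg G-1<n$, we can choose $I'$ with $\rho_{I'}(G)=\deg G-1\geq c+c'$.
We have $\lambda\in\Lambda_{I'}(E_x)$ and
\[
\dim R_{I'}(E_x)\geq c'+1>\dim T_x^\perp.
\]
By Lemma~\ref{lem:conormal}, some nonzero $P\in R_{I'}(E_x)$ satisfies $v(\lambda,P)=0$.
By Lemma~\ref{lem:multiple}, $P$ is divisible by $G\,E_x^{\red}$.
Thus $x\in\Sigma_{I'}(c+c')$, contrary to the choice of $x$.
\end{proof}

\begin{cor}\label{cor:cylinder}
\begin{enumerate}[\rm(a)]
\item Let $Z$ be a component of $X_{n,I}$ of codimension $c<r$, and let $2c\leq j\leq n$.
After a permutation of the coordinates, $Z=Z'\times\C^{n-j}$ for a component $Z'$ of $X_{j,I}$.
\item Let $r\geq2$ and $n\geq2r-2$. Then $(n,I)$ is regular if and only if $\dim X_{2r-2,I}\leq r-2$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For a general $x\in Z$, Theorem~\ref{thm:degree} gives a minimal divisor of $E_x$ of degree at most $j$.
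So some $j$ coordinates of $x$ form a point of $X_{j,I}$.
As $Z$ is irreducible, one choice of $j$ indices works on all of $Z$.
After a permutation, $Z\subseteq X_{j,I}\times\C^{n-j}$. By \eqref{eq:inclusion}, $Z$ is a component of this product.

(b) If $\dim X_{2r-2,I}\geq r-1$, then $\dim X_{n,I}\geq n-r+1$ by \eqref{eq:inclusion}.
Conversely, a component of codimension $c\leq r-1$ gives, by (a), a component of $X_{2r-2,I}$ of dimension
$2r-2-c\geq r-1$.
\end{proof}

\section{Sets that contain consecutive integers}\label{sec:runs}

A run of consecutive integers in $I$ forces the minimal polynomials to have large degree.
We combine this with Section~\ref{sec:small} to bound the singular locus, and then we specialize to the ideals $(h_A)$.

\subsection*{Regularity and normality}

\begin{theorem}\label{thm:runs}
Suppose that $I$ contains $\ell$ consecutive integers. Put $U=\C^n$ if these are $0,\ldots,\ell-1$, and
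$U=(\C^*)^n$ otherwise. Let $\mathcal X$ be the subscheme of $U$ defined by $J_{n,I}$.
\begin{enumerate}[\rm(a)]
\item If $\ell\geq2r-2$, then $\mathcal X$ is Cohen--Macaulay, and all its components have codimension $r$.
\item If $\ell\geq2r-1$, then $\mathcal X$ is reduced.
\item If $\ell\geq2r$, then $\mathcal X$ is normal. If also $U=\C^n$ and $J_{n,I}\ne S$, then $J_{n,I}$ is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:basic}(c), for $x\in U$ every minimal divisor $G$ of $E_x$ has $\deg G\geq\ell+1$ and
$\rho_I(G)\geq\ell$. Put $\Sigma=\Sigma_I(\ell)$. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:sigma}
\dim\Sigma\leq n+r-\ell-2.
\end{equation}
Let $Y\subseteq X_{n,I}$ be the closed set of points with $\dim\Lambda_I(E_x)\geq2$.

\emph{Step 1. The codimension.}
If a component of codimension $c<r$ meets $U$, then Theorem~\ref{thm:degree} gives $\ell+1\leq2c\leq2r-2$.
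Together with Remark~\ref{rem:serre}, this proves (a).

\emph{Step 2. Points outside $Y$.}
Let $x\in X_{n,I}\cap U$ with $x\notin Y$, and write $\Lambda_I(E_x)=\C\lambda$.
A minimal divisor $G$ of $E_x$ has $\Lambda_I(G)=\C\lambda$.
Suppose that the $r$ local equations of Lemma~\ref{lem:jacobian} have dependent differentials at $x$.
Then some nonzero $P\in R_I(E_x)$ satisfies $\lambda(P/(t-x_i))=0$ for all $i$, and $x\in\Sigma$ by
Lemma~\ref{lem:multiple}. Hence $\mathcal X$ is smooth of codimension $r$ outside $Y\cup\Sigma$.

\emph{Step 3. The set $Y$.}
Let $Z$ be a component of $Y$ that meets $U$ and has $c(Z)\leq r+1$. We claim that $Z\subseteq\Sigma$.
Let $x\in Z$ be general. Then
\[
\dim R_I(E_x)\geq r+1,\qquad\dim T_x^\perp\leq r+1.
\]
Choose an index $i$ such that the $i$th coordinate does not vanish identically on $T_x^\perp$; if $T_x^\perp=0$, choose
any $i$. The vectors of $T_x^\perp$ with $i$th coordinate zero form a space $T'$ of dimension at most $r$.
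Since $x\in Y$, we have $\Lambda_I(E_x/(t-y_i))\ne0$.
Let $G$ be a minimal divisor of $E_x/(t-y_i)$, and let $\Lambda_I(G)=\C\lambda$.
For every $P\in R_I(E_x)$, the polynomial $P/(t-y_i)$ is a multiple of $G$.
So $v(\lambda,P)\in T'$ by Lemma~\ref{lem:conormal}.
Therefore $v(\lambda,P)=0$ for some $P\ne0$, and $x\in\Sigma$ by Lemma~\ref{lem:multiple}. This proves the claim.

\emph{Step 4. Conclusion.}
By Steps~2 and~3 and \eqref{eq:sigma}, the singular locus of $\mathcal X$ has dimension at most
\[
\max\{n+r-\ell-2,\ n-r-2\}.
\]
This is at most $n-r-1$ for $\ell\geq2r-1$, and at most $n-r-2$ for $\ell\geq2r$.
Now (b) and (c) follow from (a) and Remark~\ref{rem:serre}.
\end{proof}

The bound in (a) is sharp for every $r\geq2$ and every $n\geq2r-2$.
Let $I$ consist of $0,2,\ldots,2n$ and of the first $r-2$ odd positive integers. It contains $0,1,\ldots,2r-4$.
If $F$ is monic of degree $r-1$, the odd part of $\C[t]/(F(t^2))$ has dimension $r-1$, so $L_I$ does not map onto this
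ring. Hence $\dim X_{2r-2,I}\geq r-1$, and $(n,I)$ is not regular.

\subsection*{Complete symmetric polynomials}

\begin{theorem}\label{thm:h}
Let $A$ be a set of $r\geq1$ positive integers.
Every minimal prime of $(h_A)$ has height $r$ or height at least $n/2$.
The points of the zero set at which the Jacobian matrix of the $h_a$, $a\in A$, has rank less than $r$ form a set of
dimension at most $r-1$.
Consequently, statements {\rm(a)--(d)} of Theorem~{\rm\ref{thm:A}} hold.
\end{theorem}

\begin{proof}
We have $(h_A)=J_{n,I_A}$, and Theorem~\ref{thm:runs} applies with $\ell=n-1$ and $U=\C^n$.
By Remark~\ref{rem:basic}(c), for $x\in X_{n,I_A}$ the polynomial $E_x$ is itself minimal.
So a component of codimension $c<r$ satisfies $n\leq2c$, by Theorem~\ref{thm:degree}.
Also, the set $Y$ in the last proof is empty. Step~2 of that proof and \eqref{eq:sigma} give the second assertion.

In $S$, homogeneous elements $h_a$, $a\in A$, form a regular sequence exactly when their ideal has height $r$.
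So (a), (b) and (c) follow from Theorem~\ref{thm:runs}.
Let $n\geq2r+3$ and $R=S/(h_A)$. The singular locus has codimension at least $(n-r)-(r-1)\geq4$ in
$\operatorname{Spec}R$.
A local complete intersection that is factorial in codimension at most three is factorial
\cite[XI, Corollaire~3.14]{SGA2}. This applies to the localization of $R$ at its homogeneous maximal ideal.
The graded normal domain $R$ has the same divisor class group as this localization
\cite[Corollary~10.3]{Fossum}. This proves (d).
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
The following examples adapt those for power sums in \cite[Example~2.4]{CSS}. We use the identity
\begin{equation}\label{eq:generating}
\sum_{a\geq0}h_at^a=\prod_{i=1}^n(1-x_it)^{-1}=\Bigl(1+\sum_{j=1}^n(-1)^je_jt^j\Bigr)^{-1}.
\end{equation}
For even $n$, let $\mathfrak p=(x_1+x_2,\ldots,x_{n-1}+x_n)$, a prime ideal of height $n/2$.
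By \eqref{eq:generating}, it contains $h_a$ for every odd $a$.
Take $A=\{3,5,\ldots,2r+1\}$; then $(h_A)$ contains no nonzero linear form.
For $n=2r-2\geq2$, the height of $(h_A)$ is less than $r$.
For $n=2r$, the ideal $(h_A)$ is strictly contained in the prime $\mathfrak p$ of the same height, so it is not prime.
For $n=2r+2$, the prime $\mathfrak p/(h_A)$ has height one and needs $r+1$ generators, so $S/(h_A)$ is not factorial.

Finally, let $n=2r-1$ and $A=\{1,\ldots,r-1,2r\}$.
By \eqref{eq:generating}, we have $(h_1,\ldots,h_{r-1})=(e_1,\ldots,e_{r-1})$, and $h_{2r}\equiv e_r^2$ modulo this ideal.
So
\begin{equation}\label{eq:nonradical}
(h_A)=(e_1,\ldots,e_{r-1},e_r^2),
\end{equation}
which is not radical.
\end{remark}

\section{Sets of \texorpdfstring{$n+2$}{n+2} integers}\label{sec:three}

For $r=3$, Corollary~\ref{cor:cylinder} leaves us with recurrences of order at most four.
We treat order three by arithmetic, and families of order four by a Wronskian.

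\subsection*{Recurrences of order three}

\begin{theorem}[{\cite[Theorem~1.2]{BS}}]\label{thm:BS}
Let $c_1,c_2,c_3,x_1,x_2,x_3\in\C^*$, and suppose that no quotient $x_i/x_j$ with $i\ne j$ is a root of unity.
Then $c_1x_1^N+c_2x_2^N+c_3x_3^N=0$ holds for at most $61$ integers $N$.
\end{theorem}

\begin{prop}\label{prop:ternary}
Let $0,1\in I$ and $|I|\geq62$, and suppose that $X_{3,I}$ contains a point $x\ne0$.
Then either all nonzero $N\in I$ satisfy $N\equiv1\pmod d$ for one $d\geq2$, or all $N\in I$ satisfy
$N\equiv0,1\pmod d$ for one $d\geq3$.
\end{prop}

\begin{proof}
Since $0,1\in I$, a point $x$ lies in $X_{3,I}$ exactly when for each $N\in I$ there are $\alpha_N,\beta_N\in\C$ with
\begin{equation}\label{eq:linear}
t^N\equiv\alpha_Nt+\beta_N\pmod{E_x}.
\end{equation}
We may permute the coordinates of $x$ and multiply $x$ by a nonzero scalar.

\emph{Case 1. A coordinate is zero.}
Let $x=(0,1,z)$. For $N\in I$ with $N\geq2$ we get $\beta_N=0$ and $\alpha_N=1$. So $(t-1)(t-z)$ divides $t^{N-1}-1$.
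Hence $z$ is a root of unity of some order $d\geq2$, and the first alternative holds.

\emph{Case 2. The coordinates are nonzero, and two are equal.}
Let $x=(1,1,z)$. If $z=1$, then \eqref{eq:linear} gives $N(N-1)=0$.
If $z\ne1$, it gives $z^N=1+N(z-1)$.
But the function $|z|^{2N}-|1+N(z-1)|^2$ of a real variable $N$ has at most three zeros: it is a polynomial of degree two
if $|z|=1$, and otherwise its third derivative has no zero. So this case does not occur.

\emph{Case 3. The coordinates are nonzero and distinct.}
The sum $\sum_ix_i^N/E_x'(x_i)$ vanishes for $N=0,1$, and hence for all $N\in I$ by \eqref{eq:linear}.
By Theorem~\ref{thm:BS}, some quotient of two coordinates is a root of unity.
So we may take $x=(1,\zeta,z)$ with a root of unity $\zeta\ne1$. Then
\[
\alpha_N=1+\zeta+\cdots+\zeta^{N-1},\qquad\beta_N=1-\alpha_N,\qquad z^N-1=\alpha_N(z-1)\qquad(N\in I).
\]
If $\alpha_N=0$, then $\zeta^N=z^N=1$. If $\beta_N=0$, then $\zeta^{N-1}=z^{N-1}=1$.

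Suppose that $z$ is a root of unity. Then $|\alpha_Nt+\beta_N|=1$ at three points $t$ of the unit circle.
So $\operatorname{Re}(\alpha_N\overline{\beta_N}\,t)$ takes the same value at three points that are not collinear, and
$\alpha_N\beta_N=0$. The second alternative follows, with $d\geq3$ the order of the group generated by $\zeta$ and $z$.

Suppose now that $z$ is not a root of unity; we derive a contradiction.
Fix $N\in I$ with $N\geq2$. Then $\alpha_N\beta_N\ne0$, and $z$ is an algebraic integer.
We claim that $z$ lies in a cyclotomic field. This is clear if $z\in\Q(\zeta)$.
Otherwise let $z'\ne z$ be a conjugate of $z$ over $\Q(\zeta)$. By \eqref{eq:linear}, $(1,z,z')\in X_{3,I}$.
The beginning of Case~3, applied to this point, shows that $z'=\eta z$ for a root of unity $\eta\ne1$.
From $z^N=\alpha_Nz+\beta_N$ and $(\eta z)^N=\alpha_N\eta z+\beta_N$ we get
\[
\alpha_Nz(\eta^N-\eta)=\beta_N(1-\eta^N).
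\]
Here $\eta^N\ne\eta$, because $\beta_N(1-\eta)\ne0$. So $z\in\Q(\zeta,\eta)$, as claimed.

The conjugates of $|z|^2$ are therefore the numbers $|\sigma z|^2$, where $\sigma$ runs over the automorphisms of
the cyclotomic field. If all of them were less than $2$, the algebraic integer $|z|^2-1$ would have all its conjugates in
$(-1,1)$. It would then be zero, and $z$ would be a root of unity by Kronecker's theorem.
So $\kappa=|\sigma z|\geq\sqrt2$ for some $\sigma$. As $|\sigma\alpha_N|\leq N$, every positive $N\in I$ satisfies
\[
N\geq\frac{\kappa^N-1}{\kappa+1}\geq\frac{2^{N/2}-1}{\sqrt2+1}.
\]
This forces $N\leq9$, which contradicts $|I|\geq62$.
\end{proof}

\subsection*{Families of recurrences of order four}

The next lemma is a standard use of Wronskians; compare \cite{BMZ}. We prove the form that we need.

\begin{lemma}\label{lem:wronskian}
Let $z_1,\ldots,z_q$ be holomorphic functions without zeros on a disc, such that no quotient of two of them is constant.
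Let $W_1,\ldots,W_q$ be nonzero vector spaces of holomorphic functions on the disc, with $\sum_b\dim W_b=k$.
There are at most $\binom k2$ integers $N$ for which a relation $\sum_bg_bz_b^N=0$ holds with $g_b\in W_b$ not all zero.
\end{lemma}

\begin{proof}
Choose a point $\tau_0$ at which the values $\omega_b$ of $z_b'/z_b$ are distinct and the Wronskian of each $W_b$ is nonzero.
Then $W_b$ has a basis $g_{b,s}=(\tau-\tau_0)^s/s!+\cdots$, with $0\leq s<\dim W_b$.
Take the $l$th derivative of $g_{b,s}z_b^N$ at $\tau_0$ and divide it by $z_b(\tau_0)^N$.
The result is zero for $l<s$. For $l\geq s$ it is a polynomial in $N$ of degree at most $l-s$, in which $N^{l-s}$ has
the coefficient $\binom ls\omega_b^{l-s}$.
The determinant of these entries, for $0\leq l<k$, has degree at most $\binom k2-\sum_{b,s}s$ in $N$.
Its coefficient in this degree is a confluent Vandermonde determinant, which is not zero.
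A relation as in the statement makes $N$ a root of this polynomial.
\end{proof}

\begin{theorem}\label{thm:three}
Let $n\geq5$, $|I|=n+2$ and $0\in I$.
The pair $(n,I)$ is regular if and only if conditions {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:C}} hold and
$X_{3,I}\subseteq\{0\}$. For $n\geq60$, the last condition can be replaced by condition~{\rm(iii)}.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cylinder}(b), the pair is regular if and only if $\dim X_{4,I}\leq1$.

\emph{Step 1. The conditions are necessary.}
If $1\notin I$, then $\Lambda_I(t^2)\ne0$, and $\dim X_{4,I}\geq2$ by \eqref{eq:inclusion}.
If the cone $X_{3,I}$ has a nonzero point, we reach the same conclusion.
Suppose that (ii) fails: all elements of $I\setminus\{N_1\}$ are congruent to $N_0$ modulo some $d\geq2$.
Let $\zeta$ be a primitive $d$th root of unity. For general $y,z\in\C$, the sequence
\[
u_N=(1-\zeta^{N-N_0})(y^{N-N_1}-z^{N-N_1})
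\]
is nonzero and vanishes on $I$. So $(y,\zeta y,z,\zeta z)\in X_{4,I}$, and again $\dim X_{4,I}\geq2$.

\emph{Step 2. The conditions are sufficient.}
Assume that $1\in I$ and $X_{3,I}\subseteq\{0\}$, and let $Z$ be a component of $X_{4,I}$ with $\dim Z\geq2$.
We show that (ii) fails. Let $x\in Z$ be general.
Since $x$ does not have three zero coordinates, no three of its coordinates form a point of $X_{3,I}$.
So $E_x$ is minimal. We apply Theorem~\ref{thm:degree} in four variables, where the expected codimension is
$|I|-3\geq4$. It gives $4\leq c(Z)+c'(Z)$. Hence $c(Z)=c'(Z)=2$, and the coordinates of $x$ are distinct.

Let $x_1,\ldots,x_k$ be the coordinates that do not vanish identically on $Z$; here $k=3$ or $k=4$.
As $\dim Z=2$, there is a small holomorphic arc in $Z$ through $x$ along which their quotients are not all constant.
On this arc the spaces $\Lambda_I(E_x)$ form a line bundle. So there are holomorphic functions $c_i$, which have no zeros
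by minimality, with
\begin{equation}\label{eq:relation}
\sum_{i=1}^kc_ix_i^N=0.
\end{equation}
This holds for all $N\in I$ if $k=4$, and for all nonzero $N\in I$ if $k=3$.
Since $|I|\geq7$, it holds for more than $\binom k2$ values of $N$.

Put two indices in the same block if the quotient of the two coordinates is constant on the arc.
There are at least two blocks. For each block $b$, let $z_b$ be one of its coordinates, and let $W_b$ be the span of its
functions $c_i$. By Lemma~\ref{lem:wronskian}, for some $N_0\in I$ the part of \eqref{eq:relation} belonging to each block
vanishes separately. In particular, no block has only one element.
So $k=4$, and after renumbering $x_2=\zeta x_1$ and $x_4=\eta x_3$, with constants $\zeta,\eta\ne1$ and with $x_1/x_3$ not
constant. Moreover, $c_2=-\zeta^{-N_0}c_1$ and $c_4=-\eta^{-N_0}c_3$. Thus \eqref{eq:relation} becomes
\[
(1-\zeta^{N-N_0})\,c_1x_1^N+(1-\eta^{N-N_0})\,c_3x_3^N=0\qquad(N\in I).
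\]
If $\zeta^{N-N_0}\ne1$, then $(c_1/c_3)(x_1/x_3)^N$ is constant. This can happen for at most one $N$.
So $\zeta$ is a root of unity of some order $d\geq2$, and at least $n+1$ elements of $I$ are congruent to $N_0$ modulo $d$.

\emph{Step 3. The case $n\geq60$.}
If (i), (ii) and (iii) hold, then $X_{3,I}\subseteq\{0\}$ by Proposition~\ref{prop:ternary}.
If (iii) fails for $d$, then any three distinct $d$th roots of unity form a nonzero point of $X_{3,I}$.
\end{proof}

\section{Multiple roots and radical ideals}\label{sec:multiple}

We now prove Theorem~\ref{thm:D}, starting with the positive statement.
Note that $J_{n,I}$ and $\widehat J_{n,I}$ become equal when $x_1\cdots x_n$ is inverted.

\begin{prop}\label{prop:dense}
Suppose that $I$ contains $2r-1$ consecutive integers.
Then the polynomials with simple roots are dense in $V_{n,I}$, and $\widehat J_{n,I}$ defines a reduced subscheme of
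$(\C^*)^n$.
\end{prop}

\begin{proof}
The second assertion follows from Theorem~\ref{thm:runs}(b).
Let $Z$ be a component of $X_{n,I}$ that meets $(\C^*)^n$, and suppose that its general point $x$ has two equal coordinates.
Then $c'(Z)<c(Z)\leq r$. By Theorem~\ref{thm:degree}, $E_x$ has a minimal divisor of degree at most $2r-1$.
This contradicts Remark~\ref{rem:basic}(c).
\end{proof}

\subsection*{Two counterexamples}

\begin{prop}\label{prop:nonradical}
Let $r\geq3$, $n=2r-1$ and $A=\{1,\ldots,r-1,2r\}$.
The scheme defined by $\widehat J_{n,I_A}$ has a nonreduced component of dimension $r-1$.
\end{prop}

\begin{proof}
Let $x$ be a point whose coordinates are the $n$ distinct $n$th roots of unity.
At $x$ the polynomials $e_1,\ldots,e_{n-1}$ vanish, and they are part of a system of local coordinates.
Near $x$, the ideal $\widehat J_{n,I_A}$ agrees with the ideal \eqref{eq:nonradical}.
So it defines a double structure on a smooth variety of dimension $n-r=r-1$.
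\end{proof}

The smallest case is $n=5$ and $I=\{0,1,2,3,5,6,10\}$.
The set $I_A$ contains $2r-2$ consecutive integers, so the second assertion of Proposition~\ref{prop:dense} is sharp.

\begin{theorem}\label{thm:double}
Let $I=B_1+B_2+B_3$, where
\[
B_1=\{0,15\},\qquad B_2=\{0,10,20\},\qquad B_3=\{0,6,12,18,24\},
\]
and let
\[
E=(t-1)^2(t+1)(t^2+t+1)(t^4+t^3+t^2+t+1).
\]
The polynomials $\sigma^9E(t/\sigma)$ with $\sigma\in\C^*$ form the only irreducible component of $V_{9,I}$ through $E$.
In particular, $E$ is not a limit of elements of $V_{9,I}$ with simple roots.
\end{theorem}

\begin{proof}
\emph{Step 1. A solution that vanishes on $I$.}
Put $(d_1,d_2,d_3)=(2,3,5)$. The set $B_k$ is a complete system of residues modulo $d_k$, and its elements are divisible by
the other two moduli. So $I$ is a complete system of residues modulo $30$.
For an integer $N$, let $b_k(N)$ be the element of $B_k$ that is congruent to $N$ modulo $d_k$. The sequence
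\[
u_N=N-b_1(N)-b_2(N)-b_3(N)
\]
vanishes on $I$ and satisfies the recurrence of $E$. Let $\lambda\in\Lambda_I(E)$ be the corresponding form.
The function $b_k$ is nonconstant, has rational values, and has the prime period $d_k$.
So its Fourier coefficients at the primitive $d_k$th roots of unity are conjugate and nonzero.
Since $u$ also contains the term $N$, it satisfies the recurrence of no proper divisor of $E$.

\emph{Step 2. The space $\Lambda_I(E^2)$.}
The solutions of the recurrence of $E^2$ are the sequences
\[
v_N=\alpha N^3+\beta N^2+N\sum_{k=1}^3p_k(N)+\sum_{k=1}^3q_k(N),
\]
where $p_k$ and $q_k$ have period $d_k$. Suppose that $v$ vanishes on $I$.
We substitute $N=b_1+b_2+b_3$ with $b_k\in B_k$; then $p_k(N)=p_k(b_k)$ and $q_k(N)=q_k(b_k)$.
Taking one divided difference in each of $b_1,b_2,b_3$ gives $6\alpha=0$.
Taking one in each of two variables $b_k,b_l$ then gives
\[
2\beta+\Delta p_k+\Delta p_l=0\qquad(k\ne l),
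\]
where $\Delta p_k$ is the divided difference of $p_k$ at any two elements of $B_k$.
These three equations imply $\Delta p_k=-\beta$. So $p_k(N)+\beta b_k(N)$ is constant for each $k$.
It follows that, for a suitable $\gamma\in\C$, the sequence $v_N-\beta Nu_N-\gamma u_N$ has period $30$.
It vanishes on $I$, so it is zero.
Thus $\Lambda_I(E^2)$ has the basis $(u_N)$, $(Nu_N)$.
The second sequence contains the term $N^2$, so it does not satisfy the recurrence of $E$.
Therefore $\Lambda_I(E)=\C\lambda$, and $E$ is minimal.

\emph{Step 3. The tangent space.}
We use Lemma~\ref{lem:jacobian} in the space $\C^9$ of coefficients. Let $P=Ew\in R_I(E)$.
The differential of $g_P$ vanishes at $E$ exactly when $\lambda(wq)=0$ for all $q$ of degree less than $9$, that is,
when $\lambda$ vanishes on the ideal $(w,E)$. By minimality, this means that $E$ divides $w$.
So the Jacobian matrix of the local equations has rank
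\[
\dim R_I(E)-\dim R_I(E^2)=(30-9+1)-(30-18+2)=8.
\]
Hence the tangent space at $E$ has dimension one.
On the other hand, the sequences $(\sigma^Nu_N)$ show that $V_{9,I}$ contains the irreducible curve
$\{\sigma^9E(t/\sigma):\sigma\in\C^*\}$, which is closed in $V_{9,I}$.
So $V_{9,I}$ is smooth of dimension one at $E$, and this curve is its only component through $E$.
\end{proof}

\subsection*{A question}

Theorem~\ref{thm:A}(a) leaves open which sets $A$ of $r$ degrees fail to give a regular sequence in $n=2r-2$ variables.
For $r\geq3$ we know three families.
\begin{enumerate}[\rm(a)]
\item All elements of $A$ are odd; see Remark~\ref{rem:sharp}.
\item $A$ is the set of gaps of a numerical semigroup with $r$ gaps, the largest of which is $2r-1$.
By \eqref{eq:generating}, $(h_A)$ lies in the ideal generated by the $r-1$ polynomials $e_j$ with $j\in A$ and $j\leq n$.
The link between gaps and zeros of recurrences is studied in \cite{MM}.
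\item $A=\{a,a+1,\ldots,a+r-2,\,2a+n-1\}$ for some $a\geq1$.
Here $I_A=K+K$ with $K=\{0,\ldots,r-2,M\}$ and $M=a+n-1$.
Let $F=t^M+g$ with $\deg g\leq r-2$, and let $E$ be a monic divisor of $F$ of degree $n$.
Then $R_{I_A}(E)$ contains the $r$-dimensional space $F\cdot L_K$.
Since $E$ determines $g$, we get $\dim X_{n,I_A}\geq r-1>n-r$.
\end{enumerate}

\begin{question}
Let $r\geq3$ and $n=2r-2$. If a set $A$ of $r$ positive integers belongs to none of these families, do the $h_a$ with
$a\in A$ form a regular sequence in $S$?
\end{question}

\end{document}
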